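\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}

\title{Oka Maps via Mapping Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Forstneri\v c's theorem that a holomorphic submersion of reduced complex spaces with the basic Oka property has the parametric Oka property. One application of the basic property, with interpolation only, turns the parametric problem over a compact set into the same problem for maps to $\C^N$. No sprays, Cartan pairs or gluing lemmas are needed.

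\smallskip\noindent
{\bf R\'esum\'e. Applications d'Oka et cylindres d'applications.}
Nous donnons une preuve courte du th\'eor\`eme de Forstneri\v c selon lequel, pour une submersion holomorphe, la propri\'et\'e d'Oka de base entra\^\i ne sa version \`a param\`etres. Une seule interpolation ram\`ene le probl\`eme sur un compact au cas des applications \`a valeurs dans $\C^N$.
\end{abstract}

\section{Oka properties of submersions}

Fix a holomorphic map $\pi\colon E\to B$ of reduced complex spaces, and a distance function inducing the topology of $E$. A \emph{lifting} of a map $f$ into $B$ is a continuous map $F$ into $E$ with $\pi\circ F=f$. Let $X$ be a reduced Stein space, $X'\subset X$ a closed subvariety, $K\subset X$ a compact $\cO(X)$-convex set, and $f\colon X\to B$ a holomorphic map. Let $F_0$ be a lifting of $f$ that is holomorphic on $X'$ and near $K$. The \emph{Basic Oka Property} (BOP) says that, for all such data, $F_0$ can be deformed to a holomorphic lifting through liftings that agree with $F_0$ on $X'$, are holomorphic on a fixed neighborhood of $K$, and are as close to $F_0$ on $K$ as we wish. The special case $K=\emptyset$ is the \emph{basic Oka property with interpolation} (BOPI).

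Forstneri\v c showed that BOP implies its parametric version, first for manifolds \cite{F-manifolds} and then for submersions \cite[Theorem 1.1]{F-maps}. Kusakabe \cite{K-maps} later characterized the parametric property by convex ellipticity and unified the various Oka properties of a submersion. We give a direct proof of Forstneri\v c's theorem which uses only BOPI. A \emph{submersion} is a map that is locally equivalent to a projection $O\times\mathbb B\to O$, with $O\subset B$ open and $\mathbb B$ a ball in some $\C^d$.

\begin{theorem}\label{main}
A holomorphic submersion $\pi\colon E\to B$ of reduced complex spaces that satisfies {\rm BOPI}, in particular one that satisfies {\rm BOP}, has the parametric Oka property.
\end{theorem}

To state the conclusion, let $(X,X',K)$ be as above, let $P_0\subset P\subset\R^m$ be compact sets, and put
\[
R=(P_0\times X)\cup(P\times X').
\]
The fiber $R_p$ of $R$ is $X$ for $p\in P_0$, and $X'$ for $p\in P\setminus P_0$. A continuous map $F$ on $P\times X$ is \emph{$X$-holomorphic} if every $F(p,\cdot)$ is holomorphic. We call $F$ \emph{admissible} if every $F(p,\cdot)$ is holomorphic on $R_p$ and near $K$. The \emph{Parametric Oka Property} (POP) requires the following. For every $X$-holomorphic $f\colon P\times X\to B$, every admissible lifting $F_0$ of $f$ and every $\epsilon>0$, there is a homotopy of liftings $F_t$ $(t\in[0,1])$ of $f$ such that $F_1$ is $X$-holomorphic and, for all $t$,
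\begin{itemize}
\item[(i)] $F_t=F_0$ on $R$;
\item[(ii)] every $F_t(p,\cdot)$ is holomorphic near $K$, and $\dist(F_t,F_0)<\epsilon$ on $P\times K$.
\end{itemize}
We allow the neighborhood of $K$ in the hypothesis to depend on $p$. If it does not, the proof gives a neighborhood in (ii) that is independent of $p$ and $t$.

As in \cite{F-maps}, the theorem combines with the nonparametric Oka principles of \cite{F-stratified,F-invariance} to give:

\begin{corollary}
Stratified subelliptic submersions and stratified holomorphic fiber bundles with Oka fibers have {\rm POP}. Those that are Serre fibrations are therefore Oka maps.
\end{corollary}

The proof in \cite{F-maps} first derives a parametric homotopy approximation property. It then invokes Gromov's local-to-global scheme \cite{Gromov,FP,F-invariance}, which glues multiparameter families of local liftings over Cartan pairs. Studer \cite{Studer} streamlined the homotopy-theoretic part of that scheme. As far as we know, all earlier proofs of the theorem pass through gluing of this kind. The proof below uses neither of the two stages.

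Our starting point is a device of L\'arusson \cite[Theorem 1]{L}. He embedded a Stein domain of $X$ as a closed subvariety of a \emph{mapping cylinder} $X\times\C^N$ to show that interpolation implies approximation. We apply this device to a Stein neighborhood of the graph of the whole family $F_0$, taken in $\C^m\times X\times E$. The conditions on $K$, $X'$ and $P_0$ then merge into one interpolation condition without parameters. The use of such neighborhoods, with the parameter complexified, comes from \cite{F-manifolds,FW,F-maps}. The closing steps, linear approximation followed by exhaustion, are like those in Kusakabe's proof that approximation implies interpolation \cite[\S3]{K-implicit}. The three lemmas below are essentially known; we include their proofs.

Complex spaces are assumed reduced and second countable, with no bound on the dimension. Besides Cartan's Theorems A and B and the Oka--Weil theorem for coherent sheaves \cite{GR}, we use the following classical results.
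\begin{itemize}
\item[(S)] A closed Stein subvariety of a complex space has an open Stein neighborhood \cite{Siu}.
\item[(E)] A Stein space of bounded local embedding dimension, such as a relatively compact Stein domain in a complex space, has a proper holomorphic embedding in some $\C^N$ \cite{N-embedding}.
\item[(L)] A complex space with a smooth strongly plurisubharmonic exhaustion function is Stein \cite{N-Levi}.
\item[(M)] A lower semicontinuous map from a compact metric space to the nonempty closed convex subsets of a Fr\'echet space has a continuous selection \cite{Michael}.
\end{itemize}

\section{Reduction of Theorem \ref{main} to a linearization property}

Let $f$ and $F_0$ be as in the definition of POP, and regard $P$ as a subset of $\C^m$. Following \cite{F-maps}, we pass to graphs. Put
\[
Z=\C^m\times X\times E,\qquad Z_0=\C^m\times X\times B,\qquad
\psi=\mathrm{id}\times\pi\colon Z\to Z_0,
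\]
\[
g(p,x)=(p,x,f(p,x)),\qquad G_0(p,x)=(p,x,F_0(p,x)).
\]
Lifting a map through $\psi$ amounts to lifting its $B$-component through $\pi$. Hence $\psi$ satisfies BOPI if $\pi$ does. For a compact $\cO(X)$-convex set $L\supset K$, write
\begin{equation}\label{A}
A=(P\times K)\cup\bigl(R\cap(P\times L)\bigr).
\end{equation}
The next proposition is the only place where BOPI is used.

\begin{proposition}\label{lin}
If the submersion $\pi$ satisfies {\rm BOPI}, then for every such $L$ the following {\em Linearization Property} holds. There exist an open set $\Omega\subset Z_0$ containing $g(P\times L)$, a holomorphic map
\[
\sigma\colon\Omega\times\C^N\to Z\quad\text{with}\quad\psi(\sigma(y,w))=y,
\]
a continuous map $\phi_0\colon P\times L\to\C^N$, and a neighborhood $A'$ of $A$ in $P\times L$ such that
\begin{itemize}
\item[\rm (a)] $\phi_0=h\circ G_0$ on $A'$, where $h$ is a holomorphic map from an open subset of $Z$ to $\C^N$;
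\item[\rm (b)] $G_0|_{P\times L}$ is joined to $\sigma(g,\phi_0)$ by a homotopy of liftings of $g$ that is fixed on $A'$.
\end{itemize}
\end{proposition}

This reduces the problem to maps into $\C^N$, where it is solved by the parametric Cartan--Oka--Weil theorem (cf.\ \cite[Theorem 2.8.4]{F-book}).

\begin{lemma}\label{COW}
For every admissible $\phi_0\colon P\times X\to\C^N$ and every $\delta>0$ there is an $X$-holomorphic $\phi_1\colon P\times X\to\C^N$ with $\phi_1=\phi_0$ on $R$ and $|\phi_1-\phi_0|<\delta$ on $P\times K$.
\end{lemma}

\begin{proof}
The restriction $\cO(X)\to\cO(X')$ is a surjection of Fr\'echet spaces, so it is open. Hence the closed affine subspaces
\[
\{v\in\cO(X)^N: v=\phi_0(p,\cdot)\text{ on }R_p\},\qquad p\in P,
\]
are nonempty and lower semicontinuous in $p$. (Use openness along sequences in $P\setminus P_0$, and the continuity of $\phi_0$ along sequences in the closed set $P_0$.) After subtracting a selection given by (M), we may assume that $\phi_0=0$ on $R$.

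For each $p$, the Oka--Weil theorem for the ideal sheaf of $R_p$ gives $v_p\in\cO(X)^N$ that vanishes on $R_p$ and satisfies $|v_p-\phi_0(q,\cdot)|<\delta$ on $K$ for $q=p$. This inequality persists for $q$ in a neighborhood of $p$, which we take disjoint from $P_0$ if $p\notin P_0$. Choose a finite partition of unity $\{\chi_i\}$ on $P$ subordinate to these neighborhoods, and set $\phi_1(q,x)=\sum_i\chi_i(q)v_{p_i}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K'\supset K$ be compact and $\cO(X)$-convex. We first construct a homotopy of liftings that satisfies (i) and (ii) and ends at a map that is $X$-holomorphic over a neighborhood of $K'$.

Choose a Stein domain $V$ with $K'\subset V\Subset X$, and apply Proposition \ref{lin} with $L$ the $\cO(X)$-hull of $\overline V$. Choose an open set $U$ with $K\subset U\subset V$ and $P\times U\subset A'$. By (a), the map $\phi_0(p,\cdot)$ is holomorphic on $R_p\cap V$, and on every open subset of $U$ on which $F_0(p,\cdot)$ is holomorphic. So Lemma \ref{COW}, with $V$ in place of $X$, gives a map $\phi_1\colon P\times V\to\C^N$. Follow the homotopy in (b) by
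\[
\sigma\bigl(g,(1-t)\phi_0+t\phi_1\bigr),\qquad t\in[0,1].
\]
The result is a homotopy $G_t$ of liftings of $g$ over $P\times V$, from $G_0$ to the $X$-holomorphic map $\sigma(g,\phi_1)$. It is fixed on $R\cap(P\times V)$, and each $G_t(p,\cdot)$ is holomorphic on the open subsets of $U$ just mentioned. Since $\sigma(g,\phi_0)=G_0$ on the compact set $P\times K$, the homotopy stays as close to $G_0$ there as we wish when $\delta$ is small.

Take a continuous $\chi\colon X\to[0,1]$ with compact support in $V$ and equal to $1$ near $K'$. The required homotopy is the $E$-component of $G_{t\chi(x)}(p,x)$ for $x\in V$, and is $F_0(p,x)$ for $x\notin V$. Its final map is admissible with $K'$ in place of $K$.

Now exhaust $X$ by compact $\cO(X)$-convex sets $K=K_0\subset K_1\subset\cdots$, each contained in the interior of the next. Since $F_0(P\times K)$ is compact, the choice of distance function is immaterial, and we take it complete. For $j=0,1,\dots$ apply the construction to $K_j\subset K_{j+1}$, starting from the final map of the previous step, with error $2^{-j-2}\epsilon$ and time interval $[1-2^{-j},1-2^{-j-1}]$. As $t\to1$, the maps $F_t$ converge uniformly on each $P\times K_j$ to an $X$-holomorphic lifting $F_1$. The homotopy $F_t$ $(t\in[0,1])$ satisfies (i) and (ii); note that for $t\ge 1/2$ it is $X$-holomorphic over the interior of $K_1$.
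\end{proof}

\section{Proof of Proposition \ref{lin}}

We need two facts that do not involve any Oka property. The first is a variant of the results of Forstneri\v c and Wold \cite[\S2]{FW}. The second is a form of the fiberwise neighborhood retract property of a submersion (cf.\ \cite{Dold}). Both are proved after the main argument.

\begin{lemma}\label{Stein}
Let $F\colon P\times X\to Y$ be an admissible map to a complex space, and let $A$ be as in \eqref{A}. Then $S=\{(p,x,F(p,x)):(p,x)\in A\}$ has a basis of open Stein neighborhoods in $\C^m\times X\times Y$.
\end{lemma}

\begin{lemma}\label{retract}
Let $S\subset Z$ be a compact set on which $\psi$ is injective. There are open sets $\Omega\subset Z_0$ and $W\subset\psi^{-1}(\Omega)$ with $S\subset W$, and continuous maps $u\colon W\to\R^n$ and $r\colon\Omega\times\R^n\to Z$, such that
\[
u|_S=0,\qquad \psi(r(y,v))=y,\qquad r(\psi(z),u(z))=z\quad(z\in W).
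\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{lin}]
Apply Lemma \ref{retract} to $G_0(P\times L)$. By Lemma \ref{Stein}, applied to $f$ with $L$ in place of $K$, we can shrink $\Omega$ to a Stein neighborhood of $g(P\times L)$. We then replace $W$ by $W\cap\psi^{-1}(\Omega)$. Lemma \ref{Stein}, applied to $F_0$, gives a Stein domain $D$ with
\[
G_0(A)\subset D\Subset W.
\]
By (E) there is a proper holomorphic embedding $h\colon D\to\C^N$. Then
\[
\iota=(\psi,h)\colon D\to\Omega\times\C^N
\]
maps $D$ biholomorphically onto a closed subvariety $\Sigma$ of the reduced Stein space $\Omega\times\C^N$. This space is our mapping cylinder.

By Tietze's theorem, $u\circ\iota^{-1}\colon\Sigma\to\R^n$ extends to a continuous map $\tilde u\colon\Omega\times\C^N\to\R^n$. Put
\[
\sigma_0(y,w)=r\bigl(y,\tilde u(y,w)\bigr).
\]
This is a lifting through $\psi$ of the holomorphic map $(y,w)\mapsto y$. For $z\in D$ we have $\sigma_0(\iota(z))=r(\psi(z),u(z))=z$. Thus $\sigma_0|_\Sigma=\iota^{-1}$, which is holomorphic. By BOPI there is a homotopy of liftings $\sigma_t$, fixed on $\Sigma$, from $\sigma_0$ to a holomorphic lifting $\sigma=\sigma_1$.

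Let $A'$ be a compact neighborhood of $A$ in $P\times L$ with $G_0(A')\subset D$. Extend $h\circ G_0|_{A'}$ to a continuous map $\phi_0\colon P\times L\to\C^N$. Then (a) holds. For (b), run the two homotopies
\[
r\bigl(g,\,t\,\tilde u(g,\phi_0)\bigr)\qquad\text{and}\qquad\sigma_t(g,\phi_0),\qquad t\in[0,1],
\]
one after the other. Since $u\circ G_0=0$ on $P\times L$, the first starts at $r(g,0)=G_0$. It ends at $\sigma_0(g,\phi_0)$, where the second starts. On $A'$ we have $(g,\phi_0)=\iota\circ G_0\in\Sigma$, so $\tilde u(g,\phi_0)=u\circ G_0=0$ and $\sigma_t(g,\phi_0)=G_0$ there. Hence both homotopies are fixed on $A'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Stein}]
Put $M=X\times Y$. For a subset of $\R^m\times M$, a subscript denotes its fiber over a point of $\R^m$. In the first two steps we fix $p\in P$ and a Stein neighborhood $U\Subset X$ of $K$ on which $F(p,\cdot)$ is holomorphic. We write $\Gamma(C)$ for the graph of $F(p,\cdot)$ over $C\subset X$, so that $S_p=\Gamma(K)\cup\Gamma(R_p\cap L)$.

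\smallskip\noindent
\emph{Step 1: $S_p$ has a Stein neighborhood in $M$.}
This is known \cite{Coltoiu,F-extending}; L\'arusson's device reduces it to (S). By (E) there is a proper holomorphic map $\theta\colon U\to\C^k$. Its graph is closed in $X\times\C^k$, so
\[
T=\{(x,\theta(x)):x\in U\}\cup(R_p\times\C^k)
\]
is a closed subvariety of $X\times\C^k$. The map $(x,w)\mapsto F(p,x)$ is holomorphic on $T$: it is holomorphic on $U\times\C^k$, and $T$ coincides with $R_p\times\C^k$ away from the graph of $\theta$. By (S), the graph of this map over $T$ has a Stein neighborhood $\widetilde\Theta\subset X\times\C^k\times Y$. Choose $\tilde\theta\in\cO(X)^k$ close to $\theta$ on $K$. The open set
\[
\{(x,e)\in M:(x,\tilde\theta(x),e)\in\widetilde\Theta\}
\]
contains $\Gamma(K)\cup\Gamma(R_p)$. It is Stein, being isomorphic to a closed subvariety of $\widetilde\Theta$.

\smallskip\noindent
\emph{Step 2: $S_p$ is $\cO(\Theta)$-convex in every Stein neighborhood $\Theta\subset M$.}
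The $\cO(\Theta)$-hull $H$ of $\Gamma(K)$ lies over $K$. So it lies in the Stein domain $\Theta'=\Theta\cap(U\times Y)$, in which $\Gamma(U)\cap\Theta'$ is a closed subvariety. A function in $\cO(\Theta')$ that vanishes on this subvariety is a uniform limit on $H$ of functions in $\cO(\Theta)$. These tend to zero on $\Gamma(K)$, hence on $H$. It follows that $H\subset\Gamma(U)$, so $H=\Gamma(K)$.

Given $\xi\in\Theta$ outside $\Gamma(K)\cup\Gamma(R_p)$, we can therefore choose $a,b\in\cO(\Theta)$ with $a(\xi)=b(\xi)=1$, $|a|<1$ on $\Gamma(K)$, and $b=0$ on $\Gamma(R_p)\cap\Theta$. For large $l$, the function $a^lb$ shows that $\xi$ is not in the hull of $S_p$. Since that hull also lies over $L$, it equals $S_p$.

\smallskip\noindent
\emph{Step 3: a Stein neighborhood of $S$ inside a given open set $O\supset S$}
(cf.\ \cite[Theorem 1.1]{FW}).
By Step 1 and compactness, there are finitely many closed balls $Q_j\subset\R^m$ whose interiors cover $P$, and Stein domains $\Theta_j\subset M$, such that $S_q\subset\Theta_j$ for all $q\in Q_j$. Hence $S$ has a relatively compact open neighborhood $\cU$ in $\R^m\times M$ such that $\overline\cU\subset O$ and every nonempty fiber $(\overline\cU)_q$ lies in some $\Theta_j$.

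By Step 2, the possibly empty set $S_q$ is $\cO(\Theta_j)$-convex. So there is a smooth strongly plurisubharmonic function $\rho_q$ on $\Theta_j$ that is negative on $S_q$ and positive on the compact set $(\partial\cU)_q$. By compactness, for all $q'$ near $q$ the same function is defined near $(\overline\cU)_{q'}$, negative on $S_{q'}$ and positive on $(\partial\cU)_{q'}$. A smooth partition of unity in the variable $q$ now gives a smooth function
\[
\rho(q,\xi)=\sum_i\chi_i(q)\rho_{q_i}(\xi)
\]
near $\overline\cU$ that is negative on $S$, positive on $\partial\cU$, and strongly plurisubharmonic in $\xi$. For $\zeta\in\C^m$ with $(\operatorname{Re}\zeta,\xi)\in\overline\cU$, set
\[
\tau(\zeta,\xi)=\rho(\operatorname{Re}\zeta,\xi)+c\,|\operatorname{Im}\zeta|^2 .
\]
The Levi form of the first term is independent of $\operatorname{Im}\zeta$ and positive in the $\xi$-directions. Since $\overline\cU$ is compact, $\tau$ is strongly plurisubharmonic for large $c$. (If $M$ is singular, compute in finitely many local embeddings, extending the $\rho_{q_i}$ as strongly plurisubharmonic functions.) The open set
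\[
\{(\zeta,\xi):(\operatorname{Re}\zeta,\xi)\in\cU,\ \tau(\zeta,\xi)<0\}
\]
contains $S$, is relatively compact, and lies in $O$ for large $c$. As $\tau>0$ over $\partial\cU$, we have $\tau=0$ on the boundary of this set. Thus $-1/\tau$ is a strongly plurisubharmonic exhaustion function on it, and it is Stein by (L).
\end{proof}

\begin{proof}[Proof of Lemma \ref{retract}]
Let $W_0$ be a compact neighborhood of $S$. Finitely many local embeddings and cutoff functions give a continuous injection $u\colon W_0\to\R^n$. Subtract $a\circ\psi$ from $u$, where $a\colon Z_0\to\R^n$ is a continuous extension of $u\circ(\psi|_S)^{-1}$. Now $u|_S=0$, and $(\psi,u)$ maps $W_0$ homeomorphically onto a compact set $C\subset Z_0\times\R^n$ containing $\psi(S)\times\{0\}$. The inverse $r\colon C\to Z$ is a lifting of the projection to $Z_0$.

We extend this lifting to a neighborhood of $C$. Since $\psi$ is a submersion, $C$ is a union of compact sets $C_1,\dots,C_k$ such that $r(C_j)$ lies in an open set $W_j\subset Z$ that is homeomorphic over $Z_0$ to $O_j\times\R^{d_j}$, with $O_j\subset Z_0$ open. Suppose that $r$ has been extended to a compact set $C'\supset C$ that is a neighborhood of $C_1\cup\dots\cup C_{j-1}$. Choose a compact neighborhood $C''\subset O_j\times\R^n$ of $C_j$ so small that $r(C'\cap C'')\subset W_j$. Tietze's theorem, applied to the $\R^{d_j}$-component of $r|_{C'\cap C''}$, extends the lifting to $C'\cup C''$.

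After $k$ steps, the domain of $r$ contains $\Omega\times\{|v|\le\delta\}$ for some open $\Omega\supset\psi(S)$ and some $\delta>0$. Restrict $r$ to this set, and put $r(y,v)=r(y,\delta v/|v|)$ for $|v|>\delta$. Finally, let $W$ be the set of interior points $z$ of $W_0$ with $\psi(z)\in\Omega$ and $|u(z)|<\delta$.
\end{proof}

\end{document}
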